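\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{classification}{Classification theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\Hhalf}{\R^n_+}
\newcommand{\bdH}{\partial\R^n_+}
\newcommand{\NT}{\mathcal N_{\mathrm T}}
\newcommand{\PT}{\mathcal P_{\mathrm T}}
\newcommand{\AT}{A_{\mathrm T}}
\newcommand{\Dp}{\dot W^{1,p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\title[A short proof of stability for the Sobolev trace inequality]
{A Short Proof of Sharp One-bubble Critical-Point Stability for the
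Sobolev Trace Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge2$ and $1<p<n$. Yu and Zhou showed, for $n\ge3$, that close to
a trace bubble the power $\max\{1,p-1\}$ of the gradient distance to the
bubbles is bounded by the Euler--Lagrange residual. We give a short
self-contained proof which treats all $p$ at once and uses no spectral
gap. The nondegeneracy of the bubble follows from one divergence
identity, and a truncated Hardy inequality reduces the nonlinear
estimate to this nondegeneracy. We also prove that the exponent is
optimal, and we recover the global compactness theorem and the global
one-bubble estimate.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Background and motivation}

For $n\ge2$ and $1<p<n$, put
\[
 p^*:=\frac{np}{n-p},\qquad q:=p_*=\frac{(n-1)p}{n-p},\qquad
 p':=\frac p{p-1}.
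\]
Points of $\Hhalf=\R^{n-1}\times(0,\infty)$ are written $x=(y,t)$. The
space $\Dp(\Hhalf)$ consists of the functions $u\in L^{p^*}(\Hhalf)$
with $\nabla u\in L^p(\Hhalf)$. It is normed by $\|\nabla u\|_p$, and
$C_c^\infty(\overline{\Hhalf})$ is dense in it. The Sobolev trace
inequality reads
\begin{equation}\label{eq:trace}
 \|u\|_{L^q(\bdH)}\le C\|\nabla u\|_p .
\end{equation}
Its best constant was found by Escobar~\cite{Escobar} for $p=2$ and by
Nazaret~\cite{Nazaret} in general. One can then ask whether an almost
extremal function is quantitatively close to an extremal, and whether an
almost solution of the Euler--Lagrange equation is quantitatively close
to a solution.

For the Sobolev inequality on $\R^n$, the first question was answered
with the optimal exponent by Bianchi and Egnell~\cite{BE} for $p=2$ and
by Figalli and Zhang~\cite{FZ} for $1<p<n$. The qualitative answer to
the second is the compactness theorem of Struwe~\cite{Struwe}, whose
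$p$-Laplacian version can be found in Mercuri and Willem~\cite{MW}. For
$p=2$, sharp rates are due to Ciraolo, Figalli and Maggi~\cite{CFM} for
one bubble, and to Figalli and Glaudo~\cite{FG} and Deng, Sun and
Wei~\cite{DSW} for several. For general $p$, Liu and Zhang~\cite{LZ}
obtained the one-bubble estimate with the optimal power
$\max\{1,p-1\}$. Ciraolo and Gatti~\cite{CG} obtained a non-optimal
power by integral identities.

For the trace inequality with $p=2$, the two questions were treated by
Ho~\cite{Ho} and by Zhang, Zhou and Zou~\cite{ZZZ}. For $n\ge3$ and
$1<p<n$, Ma, Zhang and Zhou~\cite{MZZ} settled the first, and Yu and
Zhou~\cite{YZ} settled the second for one bubble. The proof in~\cite{YZ}
has three layers. It starts from the linear spectral gap of~\cite{MZZ},
which is proved by a conformal map to a ball, an expansion in spherical
harmonics, a Pohozaev identity and singular Sturm--Liouville theory.
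This is upgraded to a nonlinear ``disturbed'' spectral gap and applied
in three ranges of $p$. Finally, the amplitude of the bubble is
estimated separately, by means of another disturbed gap
from~\cite{MZZ}.

\subsection{Problem setup and main results}

The aim of this paper is to prove the theorem of Yu and Zhou without any
of these layers. Set
\[
 \alpha:=\frac{n-p}{p-1},\qquad \kappa:=\alpha^{\frac{n-p}p},\qquad
 z:=x+e_n,\qquad r:=|z|\ge1,\qquad W:=\kappa r^{-\alpha}.
\]
For $\lambda>0$ and $\xi\in\R^{n-1}$ let
\[
 (G_{\lambda,\xi}u)(y,t):=\lambda^{-\frac{n-p}p}
 u\Bigl(\frac{y-\xi}\lambda,\frac t\lambda\Bigr).
\]
These maps form a group of isometries of $\Dp(\Hhalf)$ and of
$L^q(\bdH)$. The normalized trace bubbles are the elements of
\[
 \NT:=\{G_{\lambda,\xi}W:\lambda>0,\ \xi\in\R^{n-1}\},
\]
and they all have energy $\AT:=\|\nabla W\|_p^p$. Writing
$a_\ell(X):=|X|^{\ell-2}X$ for vectors or scalars $X$, we define the
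residual by
\[
 \langle\PT(u),\psi\rangle
 :=\int_{\Hhalf}a_p(\nabla u)\cdot\nabla\psi\,dx
 -\int_{\bdH}a_q(u)\psi\,dy,\qquad\psi\in\Dp(\Hhalf).
\]
Its norm $\|\PT(u)\|_*$ in the dual space $W^{-1,p'}(\Hhalf)$ of
$\Dp(\Hhalf)$ is invariant under $u\mapsto G_{\lambda,\xi}u$. Finally,
$\dist(u,\NT):=\inf_{v\in\NT}\|\nabla(u-v)\|_p$.

The three statements below are due to Yu and Zhou~\cite{YZ} when
$n\ge3$. Our proofs also cover $n=2$.

\begin{theorem}[Local one-bubble critical-point stability]
\label{thm:local}
There are $\delta,C>0$, depending only on $n$ and $p$, such that for
every $u\in\Dp(\Hhalf)$ with $\dist(u,\NT)\le\delta$ one can find
$v\in\NT$ with
\begin{equation}\label{eq:main}
 \|\nabla(u-v)\|_p^{\max\{1,p-1\}}\le C\|\PT(u)\|_* .
\end{equation}
In particular, $\dist(u,\NT)^{\max\{1,p-1\}}\le C\|\PT(u)\|_*$. No
smaller exponent is admissible.
\end{theorem}

Apart from \eqref{eq:trace} with an arbitrary constant, our proof of
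Theorem~\ref{thm:local} uses only textbook facts: the Poincar\'e
inequality, the Rellich theorem, linear elliptic regularity and the
implicit function theorem.

For completeness we also prove the global results. Here, as
in~\cite{YZ}, we use Zhou's classification of positive solutions, which
is stated in Section~\ref{sec:global}.

\begin{theorem}[Global compactness]\label{thm:global}
Let $(u_k)$ be a bounded sequence in $\Dp(\Hhalf)$ with
$\|\PT(u_k)\|_*\to0$ and $\|(u_k)_-\|_{L^q(\bdH)}\to0$. Along a
subsequence, there are an integer $N\ge0$ and maps
$G^j_k=G_{\lambda^j_k,\xi^j_k}$, $1\le j\le N$, such that
$u_k-\sum_{j=1}^NG^j_kW\to0$ in $\Dp(\Hhalf)$ and
\begin{equation}\label{eq:orthogonal}
 \frac{\lambda^i_k}{\lambda^j_k}+\frac{\lambda^j_k}{\lambda^i_k}
 +\frac{|\xi^i_k-\xi^j_k|^2}{\lambda^i_k\lambda^j_k}\longrightarrow\infty
 \qquad(i\ne j).
\end{equation}
Moreover, $\|\nabla u_k\|_p^p\to N\AT$ and
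\begin{equation}\label{eq:energy}
 \frac1p\|\nabla u_k\|_p^p-\frac1q\|(u_k)_+\|_{L^q(\bdH)}^q
 \longrightarrow\Bigl(\frac1p-\frac1q\Bigr)N\AT .
\end{equation}
\end{theorem}

\begin{corollary}[Global one-bubble critical-point stability]
\label{cor:global}
There is $C=C(n,p)$ such that every nonnegative $u\in\Dp(\Hhalf)$ with
$\frac12\AT\le\|\nabla u\|_p^p\le\frac32\AT$ satisfies \eqref{eq:main}
for some $v\in\NT$.
\end{corollary}

The proof of Theorem~\ref{thm:local} rests on two observations. The
first is that the kernel of the linearized equation, which was
determined in~\cite{MZZ}, can be read off from a divergence identity.
This identity is a linearization of the one of Obata~\cite{Obata} and
Serrin--Zou~\cite{SZ}, which is used in~\cite{CFR,Zhou} to classify
positive solutions. A related Bochner computation underlies Nguyen's
dimensional Brascamp--Lieb inequalities~\cite{Nguyen}. In the linear
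setting the error from cutting off at infinity is controlled by the
energy, so no asymptotic analysis is needed.

The second is that the kernel is all one needs to know. The earlier
proofs pass to the limit in a quadratic inequality, and must therefore
keep track of sharp constants in Taylor expansions. We pass to the limit
in the equation. Constants then play no role, and the amplitude needs no
separate treatment because $W$ is not in the kernel. Blowing up to the
linearized equation is a classical device; see~\cite{DSW} for $p=2$. The
normalization of the blow-up is taken from Figalli and Zhang~\cite{FZ}.
Their compactness lemmas are replaced by Lemma~\ref{lem:hardy}.

Section~\ref{sec:tools} contains the nondegeneracy result and the
remainder estimates. Theorem~\ref{thm:local} is proved in
Section~\ref{sec:local}. Section~\ref{sec:global}, which is not needed
for Theorem~\ref{thm:local}, gives the global results by a condensed
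form of the standard argument.

\section{Nondegeneracy and the critical-point remainders}
\label{sec:tools}

The constants $c,C>0$ depend only on $n$ and $p$ unless a subscript
indicates otherwise. We shall use the relations
\begin{gather*}
 \kappa^{q-p}=\alpha^{p-1},\qquad \alpha(q-1)=n,\qquad
 (\alpha+1)(p-1)=n-1,\\
 (\alpha+1)p=\alpha q=(n-1)p'=n+\alpha .
\end{gather*}
They give $|\nabla W|=\alpha W/r$ and
$a_p(\nabla W)=-\kappa^{q-1}r^{-n}z$. This field is divergence free, and
its outward normal component on $\bdH$ is $W^{q-1}$. Hence $\PT(W)=0$.
The finite measures
\[
 d\mu:=|\nabla W|^p\,dx\quad\text{on }\Hhalf,\qquad
 d\sigma:=W^q\,dy\quad\text{on }\bdH
\]
both have density a constant multiple of $r^{-n-\alpha}$.

\subsection{The kernel of the linearized equation}

Define
\[
 \mathcal L(\phi,\psi):=\int_{\Hhalf}Da_p(\nabla W)\nabla\phi\cdot\nabla\psi\,dx
 -(q-1)\int_{\bdH}W^{q-2}\phi\psi\,dy,
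\]
and let
\[
 Z_i:=\partial_{y_i}W\quad(1\le i<n),\qquad
 Z_n:=x\cdot\nabla W+\frac{n-p}pW .
\]
These functions are linearly independent, since
$Z_i=-\alpha Wy_i/r^2$ for $i<n$ and $Z_n(0)\ne0$.

\begin{proposition}[Nondegeneracy]\label{prop:kernel}
Let $\phi\in W^{1,1}_{\mathrm{loc}}(\overline{\Hhalf})$ be such that
$\phi/W$ and $|\nabla\phi|/|\nabla W|$ belong to $L^2(\mu)$. If
$\mathcal L(\phi,\psi)=0$ for all
$\psi\in C_c^\infty(\overline{\Hhalf})$, then
$\phi\in\operatorname{span}\{Z_1,\dots,Z_n\}$.
\end{proposition}

\begin{proof}
Put $S:=I+(p-2)r^{-2}z\otimes z$, a matrix with eigenvalues among $1$
and $p-1$. Then
$Da_p(\nabla W)=(\alpha\kappa)^{p-2}r^{\alpha+2-n}S$. Thus
$\phi\in W^{1,2}_{\mathrm{loc}}(\overline{\Hhalf})$ solves a linear
elliptic Robin problem with smooth coefficients, and so it is smooth up
to the boundary. In terms of $X:=r^{\alpha+2-n}S\nabla\phi$ and
$f:=r^\alpha\phi$, the problem reads
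\begin{equation}\label{eq:linear}
 \dv X=0\quad\text{in }\Hhalf,\qquad X_n=-nr^{-n}f\quad\text{on }\bdH .
\end{equation}

\medskip
\noindent\textbf{Step 1: a first-order system.}
Let $V:=r^{p'}/p'$, so that $D^2V=r^{p'-2}S^{-1}$, and define
\[
 g:=r^{p'}f,\qquad Y:=r^{2-p'}S\nabla g,\qquad P:=\frac1n\dv Y .
\]
Since $Sz=(p-1)z$ and $(p'+\alpha)(p-1)=n$, we have
\begin{equation}\label{eq:Y}
 Y=r^nX+nfz,\qquad r^{-2}z\cdot Y=(p-1)(z\cdot\nabla f+p'f).
\end{equation}
The fields $X$ and $r^{-n}z$ are divergence free, so
$\dv(r^{-n}Y)=nr^{-n}z\cdot\nabla f$. Expanding this and using the
second formula in \eqref{eq:Y}, we get
\begin{equation}\label{eq:P}
 P=r^{-2}z\cdot Y+z\cdot\nabla f=p'\bigl(r^{-2}z\cdot Y-f\bigr).
\end{equation}
Multiply \eqref{eq:P} by $V$, and note that $z_n=1$ on $\bdH$. Together
with \eqref{eq:linear} and \eqref{eq:Y}, this gives
\begin{equation}\label{eq:system}
 \nabla g=(D^2V)Y,\qquad VP=\nabla V\cdot Y-g,\qquad
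 Y_n=0\ \text{ on }\bdH .
\end{equation}

\medskip
\noindent\textbf{Step 2: the divergence identity.}
Consider the trace-free matrix $E_{ij}:=\partial_jY_i-P\delta_{ij}$.
Repeated indices are summed. Differentiating the second equation in
\eqref{eq:system} and inserting the first, we find
\begin{equation}\label{eq:dP}
 V\partial_jP=E_{ij}\,\partial_iV .
\end{equation}
On the other hand, $\partial_iE_{ij}=(n-1)\partial_jP$. Hence
$\partial_i(V^{1-n}E_{ij})=0$, and therefore
\begin{equation}\label{eq:identity}
 \dv\bigl(V^{1-n}EY\bigr)=V^{1-n}E_{ij}\,\partial_iY_j=V^{1-n}\tr(E^2).
\end{equation}
On $\bdH$ the field $Y$ is tangential, so there
$(EY)_n=Y\cdot\nabla Y_n-PY_n=0$.

Differentiating the first equation in \eqref{eq:system} gives
$V_{ik}\partial_jY_k=g_{ij}-V_{ijk}Y_k$, which is symmetric in $i$ and
$j$. Thus $S^{-1}E$ is symmetric, and so is $S^{-1/2}ES^{1/2}$. It
follows that
\begin{equation}\label{eq:positive}
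 \tr(E^2)=\bigl|S^{-1/2}ES^{1/2}\bigr|^2\ge c|E|^2 .
\end{equation}

\medskip
\noindent\textbf{Step 3: conclusion.}
Take a smooth cutoff $\chi$ with $\chi=1$ for $r\le\rho$, $\chi=0$ for
$r\ge2\rho$ and $|\nabla\chi|\le C/r$. Multiply \eqref{eq:identity} by
$\chi^2$ and integrate by parts. There is no boundary term, and
$V^{1-n}dx$ is a multiple of $d\mu$. By \eqref{eq:positive} and the
Cauchy--Schwarz inequality,
\[
 \int\chi^2|E|^2\,d\mu\le C\int|\nabla\chi|^2|Y|^2\,d\mu
 \le C\int_{\{r>\rho\}}r^{-2}|Y|^2\,d\mu .
\]
By \eqref{eq:Y}, $|Y|/r\le C(|\nabla\phi|/|\nabla W|+|\phi|/W)$, and
this lies in $L^2(\mu)$. Letting $\rho\to\infty$, we obtain $E=0$. Then
$P$ is constant by \eqref{eq:dP}, so $Y=Px+b$ with $b\in\R^n$, and
$b_n=0$ by \eqref{eq:system}. Finally, multiplying \eqref{eq:P} by
$\alpha W/p'$ yields
\[
 -\alpha\kappa\phi=Y\cdot\nabla W+\frac{n-p}pPW
 =PZ_n+\sum_{i<n}b_iZ_i . \qedhere
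\]
\end{proof}

\subsection{Pointwise remainders and a truncated Hardy inequality}

For $\ell>1$ let $\Phi_\ell(\tau):=\tau^2$ if $0\le\tau\le1$, and
$\Phi_\ell(\tau):=\tau^\ell$ if $\tau\ge1$.

\begin{lemma}[Pointwise estimates]\label{lem:pointwise}
Let $\ell>1$, let $X\ne0$ and $Y$ be vectors or scalars, and put
$\tau:=|Y|/|X|$. Then
\begin{gather}
 c_\ell|X|^\ell\Phi_\ell(\tau)\le\bigl(a_\ell(X+Y)-a_\ell(X)\bigr)\cdot Y
 \le C_\ell|X|^\ell\Phi_\ell(\tau),\label{eq:monotone}\\
 \bigl|a_\ell(X+Y)-a_\ell(X)-Da_\ell(X)Y\bigr|
 \le C_\ell|X|^{\ell-1}\Phi_\ell(\tau).\label{eq:taylor}
\end{gather}
\end{lemma}

\begin{proof}
By homogeneity we may take $|X|=1$. For small $\tau$, use Taylor's
formula and the positive definiteness of $Da_\ell(X)$. As
$\tau\to\infty$, the middle term of \eqref{eq:monotone} is asymptotic to
$\tau^\ell$, and the left side of \eqref{eq:taylor} is
$O(\tau^{\ell-1}+\tau)$. The remaining range is compact, and there we
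use the continuity and strict monotonicity of $a_\ell$.
\end{proof}

To a perturbation $h\in\Dp(\Hhalf)$ we attach the relative sizes
\[
 f:=\frac hW,\qquad s:=\min\{|f|,1\},\qquad
 \theta:=\frac{|\nabla h|}{|\nabla W|},
\]
and the numbers $d,\eps,\mathcal B\ge0$ given by
\[
 d:=\|\nabla h\|_p=\|\theta\|_{L^p(\mu)},\qquad
 \eps^2:=\int\Phi_p(\theta)\,d\mu,\qquad
 \mathcal B:=\int\Phi_q(|f|)\,d\sigma .
\]
Let $m:=\min\{2,p\}$ and $\gamma:=\max\{2,p\}=2p/m$. Since
$\Phi_p(\theta)\le\theta^m+\theta^p$ and $\mu$ is finite, $\eps\to0$ as
$d\to0$. Conversely, H\"older's inequality on $\{\theta\le1\}$ gives
$\int(\theta^m+\theta^p)\,d\mu\le C(\eps^m+\eps^2)$. Hence
\begin{equation}\label{eq:norms}
 \|\theta\|_{L^m(\mu)}\le C\eps\quad\text{and}\quad d^\gamma\le C\eps^2
 \qquad\text{if }\eps\le1 .
\end{equation}

\begin{lemma}[Truncated Hardy inequality]\label{lem:hardy}
If $\eps\le1$, then
\begin{equation}\label{eq:hardy}
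 \int\bigl(s^2+r|\nabla(s^2)|\bigr)\,d\mu\le C\eps^2,
\end{equation}
and for every $K\ge1$,
\begin{equation}\label{eq:boundary}
 \mathcal B\le C\Bigl(K\int\frac{s^2}r\,d\mu+K^{1-m}\eps^2+\eps^{2q/p}\Bigr).
\end{equation}
In particular, $\mathcal B\le C\eps^2$.
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{eq:young}
 s\theta\le Ks^2+4K^{1-m}\Phi_p(\theta)\qquad\text{for all }K\ge\tfrac14 .
\end{equation}
This is clear if $\theta\le Ks$. Otherwise $s<\theta/K$, and we use
$s\theta\le\theta^2/K$ when $\theta\le1$ and
$s\theta\le s^{m-1}\theta\le K^{1-m}\theta^m$ when $\theta>1$.

Let $F(\tau):=\tau^2$ for $|\tau|\le1$ and $F(\tau):=2|\tau|-1$ for
$|\tau|>1$. The function $\psi:=WF(f)$ satisfies
\[
 0\le\psi\le2|h|,\qquad \nabla\psi=F'(f)\nabla h-s^2\nabla W,\qquad
 |F'(f)|=2s ,
\]
so it belongs to $\Dp(\Hhalf)$. Testing $\PT(W)=0$ with $\psi$ gives
\[
 0\le\int_{\bdH}W^{q-1}\psi\,dy
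 =\int_{\Hhalf}a_p(\nabla W)\cdot\nabla\psi\,dx
 \le\int(2s\theta-s^2)\,d\mu .
\]
By \eqref{eq:young} with $K=\frac14$, it follows that
$\int s^2\,d\mu\le C\eps^2$. Next, $W\nabla f=\nabla h-f\nabla W$ and
$|\nabla W|=\alpha W/r$, so
\begin{equation}\label{eq:grad-s}
 r|\nabla(s^2)|\le2\alpha(s\theta+s^2).
\end{equation}
Another application of \eqref{eq:young} proves \eqref{eq:hardy}.

For \eqref{eq:boundary}, we use
$\Phi_q(|f|)\le C\bigl(s^2+(|f|-1)_+^q\bigr)$. The function
$s^2r^{-n-\alpha}$ is in $W^{1,1}(\Hhalf)$. Integrating along vertical
lines and using \eqref{eq:grad-s}, we get
\[
 \int s^2\,d\sigma
 \le C\int_{\Hhalf}\bigl|\partial_t(s^2r^{-n-\alpha})\bigr|\,dx
 \le C\int\frac{s\theta+s^2}r\,d\mu .
\]
By \eqref{eq:young} and $r\ge1$, this is bounded by the first two terms
on the right of \eqref{eq:boundary}. Finally, the gradient of
$(|h|-W)_+$ vanishes a.e.\ outside $\{s=1\}$ and is bounded by
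$(1+\theta)|\nabla W|$. Since
$(1+\theta)^p\le C(1+\Phi_p(\theta))$, the inequalities
\eqref{eq:trace} and \eqref{eq:hardy} give
\[
 \int(|f|-1)_+^q\,d\sigma=\int_{\bdH}(|h|-W)_+^q\,dy
 \le C\Bigl(\int\bigl(s^2+\Phi_p(\theta)\bigr)\,d\mu\Bigr)^{q/p}
 \le C\eps^{2q/p}.
\]
This proves \eqref{eq:boundary}. The last assertion follows by taking
$K=1$, because $q>p$.
\end{proof}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}

As the $Z_j$ are linearly independent, we can fix
$\zeta_1,\dots,\zeta_n\in C_c^\infty(\Hhalf)$ with
$\int\zeta_iZ_j\,dx=\delta_{ij}$. Note that
$\gamma-1=\max\{1,p-1\}$.

\begin{proposition}\label{prop:slice}
There are $\delta_0,C>0$ such that
$\|\nabla h\|_p^{\gamma-1}\le C\|\PT(W+h)\|_*$ whenever
$h\in\Dp(\Hhalf)$, $\|\nabla h\|_p\le\delta_0$ and
$\int\zeta_ih\,dx=0$ for $1\le i\le n$.
\end{proposition}

\begin{proof}
Suppose not. Then there are $h_k\ne0$ with $\int\zeta_ih_k\,dx=0$,
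$d_k\to0$ and $R_k:=\|\PT(W+h_k)\|_*=o(d_k^{\gamma-1})$. Here the
subscript $k$ marks the quantities attached to $h_k$ in
Section~\ref{sec:tools}. We have $0<\eps_k\to0$. By \eqref{eq:norms} and
$\gamma-1\ge\gamma/2$,
\begin{equation}\label{eq:small}
 R_kd_k=o(\eps_k^2),\qquad R_k=o(\eps_k).
\end{equation}
Put $\phi_k:=h_k/\eps_k$ and $B^+_\rho:=B_\rho(0)\cap\Hhalf$.

\medskip
\noindent\textbf{Step 1: the limit of $\phi_k$.}
By \eqref{eq:norms}, $\nabla\phi_k$ is bounded in $L^m(B_\rho^+)$ for
every $\rho$. Since $\tau\le\Phi_q(\tau)^{1/2}+\Phi_q(\tau)$ and
$\mathcal B_k\le C\eps_k^2$, we also have
$\|f_k\|_{L^1(\sigma)}\le C\eps_k$. So the traces of $\phi_k$ are
bounded in $L^1_{\mathrm{loc}}(\bdH)$, and Poincar\'e's inequality shows
that $\phi_k$ is bounded in each $W^{1,m}(B^+_\rho)$. Along a
subsequence, $\phi_k$ converges weakly in these spaces, and almost
everywhere, to a function $\phi$ with $\int\zeta_i\phi\,dx=0$ for all
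$i$.

Because $s_k/\eps_k\to|\phi|/W$ a.e., Fatou's lemma and \eqref{eq:hardy}
give $\phi/W\in L^2(\mu)$. Moreover, the part of
$\nabla\phi_k/|\nabla W|$ on $\{\theta_k\le1\}$ has norm at most $1$ in
$L^2(\mu)$, and the part on $\{\theta_k>1\}$ has norm at most $\eps_k$
in $L^1(\mu)$. Hence $|\nabla\phi|/|\nabla W|\in L^2(\mu)$.

\medskip
\noindent\textbf{Step 2: the limit is zero.}
Let $\psi\in C_c^\infty(\overline{\Hhalf})$. Using $\PT(W)=0$, and
\eqref{eq:taylor} with $\ell=p$ and $\ell=q$, we obtain
\[
 \bigl|\langle\PT(W+h_k),\psi\rangle-\mathcal L(h_k,\psi)\bigr|
 \le C_\psi(\eps_k^2+\mathcal B_k)\le C_\psi\eps_k^2 .
\]
Dividing by $\eps_k$ and using \eqref{eq:small}, we find
$\mathcal L(\phi,\psi)=0$. By Proposition~\ref{prop:kernel}, $\phi$ is a
linear combination of the $Z_j$. Its coefficients are the numbers
$\int\zeta_j\phi\,dx$, so $\phi=0$.

\medskip
\noindent\textbf{Step 3: the contradiction.}
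By Step~2, the functions $w_k:=s_k^2/\eps_k^2$ tend to zero a.e. By
\eqref{eq:hardy} they are bounded in each $W^{1,1}(B^+_\rho)$, so they
tend to zero in $L^1(B^+_\rho)$ by the Rellich theorem. Also by
\eqref{eq:hardy}, $\int_{\{r>\rho\}}r^{-1}w_k\,d\mu\le C/\rho$.
Therefore $\int r^{-1}w_k\,d\mu\to0$. Since $q>p$, \eqref{eq:boundary}
now gives $\limsup_k\mathcal B_k/\eps_k^2\le CK^{1-m}$ for every
$K\ge1$, that is, $\mathcal B_k=o(\eps_k^2)$.

Finally, test $\PT(W+h_k)-\PT(W)$ with $h_k$. By \eqref{eq:monotone}
and \eqref{eq:small},
\[
 c\eps_k^2\le\langle\PT(W+h_k),h_k\rangle+C\mathcal B_k
 \le R_kd_k+C\mathcal B_k=o(\eps_k^2),
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By invariance, we may assume that $\|\nabla(u-W)\|_p\le2\delta$.
Consider
\[
 \Theta(\xi,\lambda,u):=\Bigl(\int_{\Hhalf}\zeta_i\,
 (G_{\lambda,\xi}u-W)\,dx\Bigr)_{1\le i\le n}.
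\]
A change of variables moves the parameters onto $\zeta_i$ and shows that
$\Theta$ is $C^1$ on $\R^{n-1}\times(0,\infty)\times\Dp(\Hhalf)$. At
$(0,1,W)$ it vanishes, and its derivative in $(\xi,\lambda)$ is the
matrix $\bigl(-\int\zeta_iZ_j\,dx\bigr)=-I$. For small $\delta$, the
implicit function theorem provides $(\xi,\lambda)$ with
$\Theta(\xi,\lambda,u)=0$, and $(\xi,\lambda)\to(0,1)$ as $u\to W$. The
function $h:=G_{\lambda,\xi}u-W$ satisfies
\[
 \|\nabla h\|_p\le2\delta+\|\nabla(G_{\lambda,\xi}W-W)\|_p\le\delta_0
\]
if $\delta$ is small enough. Proposition~\ref{prop:slice} then gives
\eqref{eq:main} with $v:=G_{\lambda,\xi}^{-1}W$.

To prove that the exponent is optimal, it suffices to find, for all
small $\tau>0$, functions $u_\tau$ with
\[
 c\tau\le\dist(u_\tau,\NT)\le C\tau,\qquad
 \|\PT(u_\tau)\|_*\le C\tau^{\gamma-1}.
\]

\medskip
\noindent\textbf{Case 1: $p\le2$.}
Take $u_\tau:=(1+\tau)W$. All elements of $\NT$ have the same norm, so
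$\dist(u_\tau,\NT)=\tau\|\nabla W\|_p$. Moreover,
\[
 \langle\PT(u_\tau),\psi\rangle
 =\bigl((1+\tau)^{p-1}-(1+\tau)^{q-1}\bigr)\int_{\bdH}W^{q-1}\psi\,dy,
\]
which gives $\|\PT(u_\tau)\|_*\le C\tau$.

\medskip
\noindent\textbf{Case 2: $p>2$.}
As in~\cite{FZ}, we add a distant bump. The bound
$|\nabla v(y,t)|\le Ct^{-n/p}$ holds for $v=W$, because
$\alpha+1\ge n/p$ and $r\ge\max\{1,t\}$. By scaling it holds for every
$v\in\NT$. Hence there is a unit ball $D\Subset\Hhalf$, depending on
$\tau$, with $\|\nabla v\|_{L^p(D)}\le\tau/4$ for all $v\in\NT$. Choose
$\eta\in C_c^\infty(D)$ with $\|\nabla\eta\|_p=1$ and put
$u_\tau:=W+\tau\eta$. Then $\|\nabla(u_\tau-v)\|_{L^p(D)}\ge\tau/2$ for
all $v\in\NT$, while $\|\nabla(u_\tau-W)\|_p=\tau$. Since $u_\tau=W$
outside $D$,
\[
 \|\PT(u_\tau)\|_*\le\|a_p(\nabla u_\tau)-a_p(\nabla W)\|_{L^{p'}(D)}
 \le\|\nabla u_\tau\|_{L^p(D)}^{p-1}+\|\nabla W\|_{L^p(D)}^{p-1}
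 \le C\tau^{p-1}. \qedhere
\]
\end{proof}

\section{Global compactness and the global estimate}
\label{sec:global}

The scheme of this section is that of~\cite{Struwe,MW,YZ}, and we claim
no novelty for it. It relies on the following result
\cite[Theorem~1.1]{Zhou}.

\begin{classification}
Let $n\ge2$ and $1<p<n$. If $v\in\Dp(\Hhalf)$ is positive in $\Hhalf$
and $\PT(v)=0$, then $v\in\NT$.
\end{classification}

\subsection{Splitting and extraction of a profile}

The first lemma combines the truncation method of Boccardo and
Murat~\cite{BM} with the splitting argument of~\cite{MW}.

\begin{lemma}[Splitting]\label{lem:split}
Let $u_k\rightharpoonup v$ in $\Dp(\Hhalf)$ and $\|\PT(u_k)\|_*\to0$.
Then $\PT(v)=0$ and, along a subsequence,
\[
 \|\PT(u_k-v)\|_*\to0,\qquad
 \|\nabla u_k\|_p^p=\|\nabla v\|_p^p+\|\nabla(u_k-v)\|_p^p+o(1).
\]
\end{lemma}

\begin{proof}
We may assume that $u_k\to v$ a.e.\ in $\Hhalf$ and on $\bdH$. Let
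$0\le\chi\in C_c^\infty(\overline{\Hhalf})$. The functions
$\psi_k:=\chi\arctan(u_k-v)$ tend weakly to zero in $\Dp(\Hhalf)$, so
$\langle\PT(u_k)-\PT(v),\psi_k\rangle\to0$. The boundary term and the
term containing $\nabla\chi$ tend to zero by H\"older's inequality and
bounded convergence. Thus
\[
 \int_{\Hhalf}\chi\,
 \frac{\bigl(a_p(\nabla u_k)-a_p(\nabla v)\bigr)\cdot\nabla(u_k-v)}
 {1+(u_k-v)^2}\,dx\longrightarrow0 .
\]
By \eqref{eq:monotone} and a diagonal argument, $\nabla u_k\to\nabla v$
a.e.\ along a subsequence. Hence $a_p(\nabla u_k)\rightharpoonup
a_p(\nabla v)$ in $L^{p'}(\Hhalf)$ and $a_q(u_k)\rightharpoonup a_q(v)$
in $L^{q'}(\bdH)$, which gives $\PT(v)=0$. The splitting of the norm is
the Br\'ezis--Lieb lemma~\cite{BL}.

Now let $X_k\to X$ a.e., with $(X_k)$ bounded in $L^\ell$. With
$b:=\min\{1,\ell-1\}$,
\[
 |a_\ell(X_k)-a_\ell(X_k-X)|\le C_\ell(|X_k|+|X|)^{\ell-1-b}|X|^b .
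\]
By H\"older's inequality, the $\ell'$-th powers of these differences are
uniformly integrable and tight. By Vitali's theorem,
$a_\ell(X_k)-a_\ell(X_k-X)\to a_\ell(X)$ in $L^{\ell'}$. Applying this
to the gradients and to the traces, we obtain
$\|\PT(u_k)-\PT(u_k-v)-\PT(v)\|_*\to0$.
\end{proof}

The second lemma adapts a dyadic proof of cocompactness to traces;
see~\cite{Tintarev}.

\begin{lemma}[Extraction]\label{lem:extract}
Let $(u_k)$ be bounded in $\Dp(\Hhalf)$, and suppose that its traces do
not tend to zero in $L^q(\bdH)$. Then there are
$G_k=G_{\lambda_k,\xi_k}$ such that
$G_k^{-1}u_k\rightharpoonup v\ne0$ along a subsequence.
\end{lemma}

\begin{proof}
Let $T(\tau):=\min\{(|\tau|-1)_+,1\}$, let $Q:=(0,1)^n$, and let $Q'$ be
the bottom face of $Q$. For $u\in\Dp(\Hhalf)$, $j\in\mathbb Z$,
$\lambda_j:=2^{-jp/(n-p)}$ and $\xi\in\lambda_j\mathbb Z^{n-1}$, put
$w_{j,\xi}:=T(G_{\lambda_j,\xi}^{-1}u)$. Changing variables, we have
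\begin{align*}
 \sum_{j,\xi}\|w_{j,\xi}\|_{L^q(Q')}^q
 &=\int_{\bdH}\sum_j2^{jq}\,T(2^{-j}u)^q\,dy\ge c\|u\|_{L^q(\bdH)}^q,\\
 \sum_{j,\xi}\|w_{j,\xi}\|_{W^{1,p}(Q)}^p
 &\le\sum_j\Bigl(\int_{\{2^j<|u|<2^{j+1}\}}|\nabla u|^p\,dx
 +2^{jp^*}\bigl|\{|u|>2^j\}\bigr|\Bigr)\\
 &\le\|\nabla u\|_p^p+C\|u\|_{p^*}^{p^*}.
\end{align*}
The trace embedding $W^{1,p}(Q)\to L^q(Q')$ therefore yields
\[
 \|u\|_{L^q(\bdH)}^q\le C\bigl(\|\nabla u\|_p^p+\|u\|_{p^*}^{p^*}\bigr)
 \sup_{j,\xi}\|w_{j,\xi}\|_{L^q(Q')}^{q-p}.
\]
So along a subsequence there are $G_k$ such that
$\|T(G_k^{-1}u_k)\|_{L^q(Q')}$ is bounded away from zero. We may assume
that $G_k^{-1}u_k$ converges to some $v$, weakly and a.e.\ on $Q'$. By
bounded convergence, $T(v)\not\equiv0$ on $Q'$.
\end{proof}

\subsection{Proof of the global results}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Call two sequences $(G^i_k)$ and $(G^j_k)$ orthogonal if
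\eqref{eq:orthogonal} holds. This means that the parameters of
$(G^i_k)^{-1}G^j_k$ leave every compact subset of
$(0,\infty)\times\R^{n-1}$. In that case $(G^i_k)^{-1}G^j_kW$ tends to
zero pointwise in $\Hhalf$, by the formula for $W$, and hence weakly. We
pass to subsequences without further mention.

Suppose that we have $N\ge0$ pairwise orthogonal sequences $(G^j_k)$
with $(G^j_k)^{-1}u_k\rightharpoonup W$, and that
$w_k:=u_k-\sum_{j=1}^NG^j_kW$ satisfies
\begin{equation}\label{eq:induction}
 \|\PT(w_k)\|_*\to0,\qquad
 \|\nabla u_k\|_p^p=N\AT+\|\nabla w_k\|_p^p+o(1).
\end{equation}
This is true for $N=0$. If $w_k\to0$ in $L^q(\bdH)$, then testing
$\PT(w_k)$ with $w_k$ gives $\|\nabla w_k\|_p\to0$, and we stop.

Otherwise, Lemma~\ref{lem:extract} gives $G_k$ with
$G_k^{-1}w_k\rightharpoonup v\ne0$. Any such sequence $(G_k)$ is
orthogonal to each $(G^j_k)$. Indeed, if the parameters of
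$(G^j_k)^{-1}G_k$ converged along a subsequence to those of some $G$, we
would have $(G^j_k)^{-1}w_k\rightharpoonup Gv\ne0$, whereas our
assumptions give $(G^j_k)^{-1}w_k\rightharpoonup0$. It follows that
$G_k^{-1}u_k\rightharpoonup v$ as well, and so $v\ge0$ on $\bdH$. By
Lemma~\ref{lem:split}, $\PT(v)=0$. Testing with $v_-$ gives $v\ge0$ in
$\Hhalf$, and then $v>0$ by the strong maximum principle for
$p$-harmonic functions. By the classification theorem, $v=GW$ for some
$G$ in the group.

Put $G^{N+1}_k:=G_kG$. Then $(G^{N+1}_k)^{-1}w_k\rightharpoonup W$, so
the preceding argument applies to this sequence too, and
Lemma~\ref{lem:split} gives \eqref{eq:induction} with $N+1$ in place of
$N$. Since $(u_k)$ is bounded, the process stops after finitely many
steps. This proves the decomposition, \eqref{eq:orthogonal} and
$\|\nabla u_k\|_p^p\to N\AT$. Testing $\PT(u_k)$ with $u_k$ gives
$\|(u_k)_+\|_{L^q(\bdH)}^q=\|\nabla u_k\|_p^p+o(1)$, and
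\eqref{eq:energy} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:global}]
If the statement failed, there would be admissible $u_k$ with
$\dist(u_k,\NT)^{\gamma-1}\ge k\|\PT(u_k)\|_*$ for which \eqref{eq:main}
with $C=k$ fails for every $v\in\NT$. The distances are bounded, so
$\|\PT(u_k)\|_*\to0$. Theorem~\ref{thm:global} applies, and the energy
bounds force $N=1$. Thus $\dist(u_k,\NT)\to0$ along a subsequence, which
contradicts Theorem~\ref{thm:local} for large $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BE}
G.~Bianchi and H.~Egnell, \emph{A note on the Sobolev inequality},
J. Funct. Anal. \textbf{100} (1991), 18--24.

\bibitem{BM}
L.~Boccardo and F.~Murat, \emph{Almost everywhere convergence of the
gradients of solutions to elliptic and parabolic equations},
Nonlinear Anal. \textbf{19} (1992), 581--597.

\bibitem{BL}
H.~Br\'ezis and E.~Lieb, \emph{A relation between pointwise convergence
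of functions and convergence of functionals},
Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{CFM}
G.~Ciraolo, A.~Figalli and F.~Maggi, \emph{A quantitative analysis of
metrics on $\R^n$ with almost constant positive scalar curvature, with
applications to fast diffusion flows},
Int. Math. Res. Not. IMRN (2018), 6780--6797.

\bibitem{CFR}
G.~Ciraolo, A.~Figalli and A.~Roncoroni, \emph{Symmetry results for
critical anisotropic $p$-Laplacian equations in convex cones},
Geom. Funct. Anal. \textbf{30} (2020), 770--803.

\bibitem{CG}
G.~Ciraolo and M.~Gatti, \emph{On the stability of the critical
$p$-Laplace equation}, preprint (2025).

\bibitem{DSW}
B.~Deng, L.~Sun and J.~Wei, \emph{Sharp quantitative estimates of
Struwe's decomposition}, Duke Math. J. \textbf{174} (2025), 159--228.

\bibitem{Escobar}
J.~F. Escobar, \emph{Sharp constant in a Sobolev trace inequality},
Indiana Univ. Math. J. \textbf{37} (1988), 687--698.

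\bibitem{FG}
A.~Figalli and F.~Glaudo, \emph{On the sharp stability of critical
points of the Sobolev inequality},
Arch. Ration. Mech. Anal. \textbf{237} (2020), 201--258.

\bibitem{FZ}
A.~Figalli and Y.~R.-Y. Zhang, \emph{Sharp gradient stability for the
Sobolev inequality}, Duke Math. J. \textbf{171} (2022), 2407--2459.

\bibitem{Ho}
P.~T. Ho, \emph{A note on the Sobolev trace inequality},
Proc. Amer. Math. Soc. \textbf{150} (2022), 1257--1267.

\bibitem{LZ}
G.~Liu and Y.~R.-Y. Zhang, \emph{Sharp stability for critical points of
the Sobolev inequality in the absence of bubbling}, arXiv:2503.02340.

\bibitem{MZZ}
X.-N. Ma, Y.~Zhang and Y.~Zhou, \emph{Sharp gradient stability for the
Sobolev trace inequality}, arXiv:2607.17588.

\bibitem{MW}
C.~Mercuri and M.~Willem, \emph{A global compactness result for the
$p$-Laplacian involving critical nonlinearities},
Discrete Contin. Dyn. Syst. \textbf{28} (2010), 469--493.

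\bibitem{Nazaret}
B.~Nazaret, \emph{Best constant in Sobolev trace inequalities on the
half-space}, Nonlinear Anal. \textbf{65} (2006), 1977--1985.

\bibitem{Nguyen}
V.~H. Nguyen, \emph{Dimensional variance inequalities of Brascamp--Lieb
type and a local approach to dimensional Pr\'ekopa's theorem},
J. Funct. Anal. \textbf{266} (2014), 931--955.

\bibitem{Obata}
M.~Obata, \emph{The conjectures on conformal transformations of
Riemannian manifolds}, J. Differential Geom. \textbf{6} (1971), 247--258.

\bibitem{SZ}
J.~Serrin and H.~Zou, \emph{Cauchy--Liouville and universal boundedness
theorems for quasilinear elliptic equations and inequalities},
Acta Math. \textbf{189} (2002), 79--142.

\bibitem{Struwe}
M.~Struwe, \emph{A global compactness result for elliptic boundary value
problems involving limiting nonlinearities},
Math. Z. \textbf{187} (1984), 511--517.

\bibitem{Tintarev}
C.~Tintarev, \emph{Four proofs of cocompactness for Sobolev embeddings},
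arXiv:1601.04873.

\bibitem{YZ}
B.~Yu and Y.~Zhou, \emph{Sharp one-bubble critical-point stability and
global compactness for the Sobolev trace inequality}, arXiv:2607.21429.

\bibitem{ZZZ}
Y.~Zhang, Y.~Zhou and W.~Zou, \emph{Sharp quantitative stability for the
fractional Sobolev trace inequality}, Math. Z. (2025).

\bibitem{Zhou}
Y.~Zhou, \emph{Classification theorem for positive critical points of
Sobolev trace inequality}, arXiv:2402.17602.

\end{thebibliography}

\end{document}
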